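\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{$K$-core attack and crystalline order of a kinetically constrained spin system in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The configurations that the Fredrickson-Andersen (FA) model can reach from the empty lattice are the solutions of the $K$-core attack problem. Whether their equilibrium measure has a phase transition in finite dimensions has been studied for $K=2$ by simulation, and has been open for $K\geq 3$. We prove that it does for every $K\geq 3$ on the hypercubic lattice of any dimension $d\geq C_0K^4$, where $C_0$ is an absolute constant. At low density the free energy is analytic. At high density the sublattice symmetry is spontaneously broken, and the staggered occupation is at least $1-30K^2/d$. The proof is a Peierls argument for the global constraint of $K$-core absence, and needs no classification of the densest packings. Its main tool is a thin layer of random perfect codes, which joins two arbitrary crystals of the same parity at a cost far below that of a domain wall.
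\end{abstract}

\maketitle

\section{Introduction}

Suppose that some vertices of a graph are occupied, and that we keep emptying any occupied vertex with fewer than $K$ occupied nearest neighbors. The vertices that survive this pruning form the $K$-core. The Fredrickson-Andersen (FA) model of glassy dynamics obeys the same local rule: a vertex may change its state only while fewer than $K$ of its neighbors are occupied~\cite{FA}. Building on work of Perrupato and Rizzo~\cite{PR}, Zhou showed that the configurations reachable from the empty one are exactly those without a $K$-core~\cite{Zhou24}. The equilibrium theory of this fully unfrozen kinetic cluster is thus the $K$-core attack model. On random graphs the cavity method predicts spin glass transitions for it~\cite{GS,QZZ}. Reference~\cite{Zhou24} left open whether it has thermodynamic transitions in finite dimensions.

On the $d$-dimensional hypercubic lattice the two extreme cases are understood. For $K=1$ the model is the hard-core gas, which crystallizes at high density~\cite{Dobrushin,HP}; its version with frozen defects was simulated in Ref.~\cite{Liu}. For $K\geq d+1$ the thermodynamics is that of an ideal gas~\cite{vanEnter,Schonmann}. In between, the maximum occupation density is known~\cite{HL,Trees}. The closest work to ours is Ref.~\cite{Zhou26}, where simulations for $K=2$ show a gas--crystal transition on the cubic lattice and none on the square lattice. That paper names higher dimensions and $K\geq3$ as open directions. We know of no earlier proof of a transition on these lattices for any $K\geq2$.

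Here we prove such a transition for every $K\geq3$ in sufficiently high, finite dimension (Sec.~\ref{sec:model}). General theories of crystallization, such as Refs.~\cite{JL,PS}, assume local interactions and do not apply, since a $K$-core can be arbitrarily large. We keep Dobrushin's idea of removing a domain wall by shifting one side of it~\cite{Dobrushin}. The difficulty is that the shift may create a $K$-core, and that the obvious repairs lose at least as many particles as the removal of the wall gains.

We first express the number of missing particles as an excess energy (Sec.~\ref{sec:energy}), and show that it controls a coarse-grained phase field (Sec.~\ref{sec:local}). We then construct a cheap junction between two crystals (Sec.~\ref{sec:patch}) and use it to rebuild a configuration in a prescribed region (Sec.~\ref{sec:rebuild}). Section~\ref{sec:wall} chooses this region around a domain wall, and Sec.~\ref{sec:order} completes the proof.

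\section{The fully unfrozen kinetic cluster on the hypercubic lattice}
\label{sec:model}

\subsection{The model and the main result}

We work on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$ with $L$ even and $N=L^d$ vertices. A vertex is even or odd according to the sum of its coordinates. A configuration is the set $A$ of occupied vertices, and $c_x\in\{0,1\}$ is the state of $x$. We call $A$ \emph{admissible} if it has no $K$-core, and we write
\[
k=K-1 .
\]
Subsets of admissible sets are admissible. If each edge inside $A$ is directed away from the end that is pruned first, all out-degrees are at most $k$. Hence
\begin{equation}
\text{every } B\subseteq A \text{ spans at most } k|B| \text{ edges.}
\label{eq:sparse}
\end{equation}

The order parameter and the partition function are
\[
m=\frac2N\Bigl(\sum_{x\ \mathrm{even}}c_x-\sum_{x\ \mathrm{odd}}c_x\Bigr),\qquad
Z(\beta,h)=\sum_{A\ \mathrm{admissible}}e^{\beta|A|+hNm/2}.
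\]
At $h=0$ this is the $K$-core attack partition function of Ref.~\cite{Zhou24}. Its Boltzmann distribution $\mu_\beta$ is the equilibrium law of the FA dynamics started from the empty lattice. A unit translation preserves $\mu_\beta$ and reverses $m$. The limit $\psi(\beta,h)=\lim N^{-1}\ln Z$ exists by the usual subadditivity argument, because emptying hyperplanes decouples boxes at a surface cost.

\medskip
\noindent\textbf{Theorem.} \emph{There is an absolute constant $C_0$ such that the following holds whenever $K\geq3$ and $d\geq C_0K^4$.}

\emph{(a) The function $\psi$ is analytic in the region $e^{\beta+|h|}<1/(40d^2)$. For $e^\beta<1/(40d^2)$, $m\to0$ in $\mu_\beta$-probability as $L\to\infty$.}

\emph{(b) There is an even integer $L_0$ such that, with $L$ running through the multiples of $L_0$,}
\begin{equation}
\lim_{\beta\to\infty}\ \liminf_{L\to\infty}\ \mu_\beta\Bigl(|m|\geq1-\frac{30K^2}{d}\Bigr)=1 .
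\label{eq:main}
\end{equation}
\emph{For every sufficiently large finite $\beta$ and all $h$,}
\begin{equation}
\psi(\beta,h)\geq\psi(\beta,0)+\frac12\Bigl(1-\frac{30K^2}{d}\Bigr)|h| ,
\label{eq:kink}
\end{equation}
\emph{so $\psi$ is not differentiable at $h=0$.}
\medskip

Some lower bound on $d$ in terms of $K$ is necessary. If $K\geq d+1$, a finite subset of $\mathbb Z^d$ has no $K$-core, since its lexicographically largest vertex has at most $d$ neighbors in it. Then $\psi$ is that of the ideal gas.

\subsection{The gas phase}

A set is admissible if and only if each of its connected components is. So $Z$ is a polymer partition function. The polymers are the connected admissible sets, and two of them are incompatible if they overlap or are adjacent. A polymer of size $n$ has weight of modulus at most $z^n$, where $z=e^{\mathrm{Re}\,\beta+|h|}$. At most $(2de)^n$ connected sets of size $n$ contain a given vertex. The Koteck\'y--Preiss criterion~\cite{KP} therefore holds if $(2d+1)\sum_{n\geq1}(2de^2z)^n\leq1$, which is true for $z\leq1/(40d^2)$ and $d\geq3$.

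This gives analyticity. Since $\psi$ is even in $h$, its derivative at $h=0$ vanishes, and the exponential Markov inequality gives $m\to0$. Part (a) is proved.

In the rest of the paper $k\geq2$ and $d\geq C_0K^4$, with $C_0$ large enough for the numerical inequalities that we use. We fix $\varepsilon=10^{-3}$. Distances are measured in the maximum norm.

\section{Excess energy and a densest packing}
\label{sec:energy}

Call an edge \emph{full} if both of its ends are occupied, and \emph{empty} if neither is. For a region $\Lambda$ define
\[
H_\Lambda(A)=k|A\cap\Lambda|-\#\{\text{full edges inside }\Lambda\}+\#\{\text{empty edges inside }\Lambda\}.
\]
An edge $(x,y)$ contributes $1-c_x-c_y$. For the whole lattice we therefore have
\begin{equation}
H(A)=dN-(2d-k)|A| .
\label{eq:H}
\end{equation}
By (\ref{eq:sparse}), an admissible $A$ satisfies
\begin{equation}
H_\Lambda(A)\geq\#\{\text{empty edges inside }\Lambda\}.
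\label{eq:Hlow}
\end{equation}
This is the edge counting behind the density bound $d/(2d-k)$ of Pete, which Huang and Lee showed to be attained~\cite{HL}. We use a variant of their modular construction.

Choose residues $a_1,\dots,a_d$ modulo $2d-k$ such that $a_1,\dots,a_k,\pm a_{k+1},\dots,\pm a_d$ list every residue once. To do so, take $d-k$ pairs $\{a,-a\}$ with $a\neq-a$, and let $a_1,\dots,a_k$ be the remaining residues. Suppose that $2d-k$ divides $L$. Let $A^*$ consist of all even vertices, and of the odd vertices $y$ with $\sum_ia_iy_i\in\{1,\dots,k\}$ modulo $2d-k$.

Direct the edges along the first $k$ axes in the positive direction, and all other edges from even to odd. An even vertex points to one vertex of each residue, and an odd vertex points to $k$ even vertices. So every vertex of $A^*$ points to exactly $k$ vertices of $A^*$. There are no empty edges, so $H(A^*)=0$, and for every region
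\begin{equation}
H_\Lambda(A^*)\leq\#\{\text{full edges of }A^*\text{ leaving }\Lambda\}.
\label{eq:Hstar}
\end{equation}
A directed cycle must wind around one of the first $k$ axes. Thus $A^*$ becomes admissible once we empty one hyperplane normal to each of these axes. In particular it is admissible inside any box that does not wind around the lattice.

\section{Local crystalline order}
\label{sec:local}

Put $\sigma_x=1-c_x$ for even $x$ and $\sigma_x=c_x$ for odd $x$. The two checkerboard patterns are $\sigma\equiv0$ and $\sigma\equiv1$, and $m=1-2\bar\sigma$, where the bar denotes the lattice average. The value of $\sigma$ changes exactly across full and empty edges. Only the empty edges are controlled by (\ref{eq:Hlow}), and dense packings have about $kN/2$ full edges. We now show that the empty edges alone govern the coarse-grained phase.

\subsection{A single unit cube}

Let $Q_x=x+\{0,1\}^d$. Let $u(x)$ be the mean of $\sigma$ over $Q_x$, and let $\delta_i(x)$ be the difference between its means over the upper and lower facets normal to axis $i$. Let $\omega(x)$ be $2^{1-d}$ times the number of empty edges in $Q_x$. Each edge lies in $2^{d-1}$ cubes, so $\sum_x\omega(x)$ is the total number of empty edges.

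\medskip
\noindent\textbf{Lemma 1.} \emph{If $A\cap Q_x$ is admissible, then at $x$}
\begin{equation}
\min(u,1-u)\leq\frac72\omega+\frac{14k^2}{d},\qquad
\sum_i|\delta_i|\leq7\omega+\frac{24k^2}{d}+8\Bigl(\frac{k^3}{d}\Bigr)^{1/4}.
\label{eq:cube}
\end{equation}

To prove this we work inside the cube. It has $q=2^d$ vertices and $U=q\omega/2$ empty edges. Let $\nu(y)$ be the number of occupied neighbors of $y$ in the cube. A full edge $(y,z)$ is opposite to $d-1$ edges in its $d-1$ squares. The number $p(y,z)$ of these that are empty is at least $d-\nu(y)-\nu(z)$. Set $\kappa(y,z)=p(y,z)+\min(\nu(y),\nu(z))$. Then
\begin{equation}
\kappa\geq d-\max(\nu(y),\nu(z)),\qquad \kappa\geq\min(\nu(y),\nu(z)).
\label{eq:kappa}
\end{equation}
Following Chiba and Nishizeki~\cite{CN}, we charge each full edge to the end that is pruned first. The minima then sum to at most $k\sum_{y\in A}\nu(y)\leq2k^2q$. Hence $\sum\kappa\leq dU+2k^2q$.

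Let $Y$ be the set of occupied vertices with $\nu>d/2$. By (\ref{eq:sparse}), $|Y|\leq4kq/d$. Empty the vertices of $Y$, and call the resulting phase variable $\sigma'$. It changes across three kinds of edges.

The first kind consists of the $U$ old empty edges. The second consists of the old full edges with both ends or neither end in $Y$. These have $\kappa\geq d/2$ by (\ref{eq:kappa}), so there are at most $(2/d)\sum\kappa$ of them. The third consists of the $d-\nu(y)$ edges from each $y\in Y$ to old empty vertices. By (\ref{eq:kappa}), each of the more than $d/2$ full edges at such a $y$ has $\kappa\geq d-\nu(y)$. So there are at most $(4/d)\sum\kappa$ edges of the third kind. In total $\sigma'$ changes across
\[
b\leq7U+12k^2q/d
\]
edges.

A set containing at most half of a cube has at least as many boundary edges as vertices. Thus $\min(u,1-u)\leq(b+|Y|)/q$, which gives the first inequality.

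For the second, $\sigma'$ contributes at most $2b/q$ to $\sum_i|\delta_i|$. The contribution of $\sigma-\sigma'$ is twice the mean of $(\sigma-\sigma')\sum_i\pm t_i$ for suitable signs, where $t_i\in\{-1,1\}$ are the centered coordinates. The fourth moment of $\sum_i\pm t_i$ is at most $3d^2$. By H\"older's inequality this contribution is at most $2(4k/d)^{3/4}(3d^2)^{1/4}\leq8(k^3/d)^{1/4}$. This proves Lemma 1.

\subsection{The coarse-grained phase field}

Let $\theta$ be the continuous function that equals $0$ on $[0,\frac14]$, equals $1$ on $[\frac34,1]$ and is linear in between. Put $\tau(x)=\theta(u(x))$. Call $x$ \emph{mixed} if $\frac18\leq u(x)\leq\frac78$. At a mixed vertex, (\ref{eq:cube}) gives first $\omega\geq1/30$ and then $\sum_i|\delta_i|\leq8\omega$.

Let $\varphi$ be the mean of $\sigma$ over the facet shared by $Q_x$ and a neighboring cube in direction $\pm e_i$. If $x$ is mixed, then $|\tau(x)-\theta(\varphi)|\leq|\delta_i(x)|$. If $x$ is not mixed, then $\varphi<\frac14$ or $\varphi>\frac34$, and $\tau(x)=\theta(\varphi)$. Write $\mathrm{TV}(\tau;\Lambda)$ for the sum of $|\tau(x)-\tau(y)|$ over the edges inside $\Lambda$. We obtain
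\begin{equation}
\mathrm{TV}(\tau;\Lambda)\leq16\sum_{x\in\Lambda}\omega(x).
\label{eq:TVtau}
\end{equation}

Now partition the lattice into cubic \emph{cells} of even side $r$, to be fixed in Sec.~\ref{sec:rebuild} in terms of $d$ alone. The cells themselves form a periodic lattice. Let $g(z)$ be the mean of $\tau$ over the cell $z$. For a set $W$ of cells, let $E(W)$ be $r^{1-d}$ times the sum of $\omega$ over its vertices.

By telescoping along axis $i$, $r^{d-1}|g(z+e_i)-g(z)|$ is at most the variation of $\tau$ along that axis inside the two cells. Each edge is used at most twice, so
\begin{equation}
\mathrm{TV}(g;W)\leq32\,E(W).
\label{eq:TVg}
\end{equation}
The constant here does not depend on $d$, which is essential below.

A cell is \emph{clean} if $\omega$ vanishes on it, and \emph{dirty} otherwise. A dirty cell has $E\geq(2r)^{1-d}$. On a clean cell, (\ref{eq:cube}) and (\ref{eq:TVtau}) show that $\tau$ is constant and $g\in\{0,1\}$. Moreover, for $x$ in a clean cell, every facet of $Q_x$ has $\sigma\neq g$ on at most a fraction
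\[
\alpha=28k^2/d
\]
of its vertices. In $A^*$ all even vertices are occupied, so every cell of $A^*$ is clean with $g=0$.

\section{Joining two crystals}
\label{sec:patch}

Let $B$ be a $(d-1)$-dimensional box with $n$ vertices. The \emph{patch} $\Pi=\{1,2\}\times B$ has $n$ even and $n$ odd vertices. Its \emph{outer layers} are $\{0\}\times B$ and $\{3\}\times B$. All its other neighbors are taken to be empty.

\medskip
\noindent\textbf{Lemma 2.} \emph{Suppose that each outer layer carries an admissible pattern with $\sigma=1$ at no more than $\alpha n$ vertices. Then there is a set $S$ of odd vertices of $\Pi$ with}
\begin{equation}
|S|\geq\Bigl(k-\frac\varepsilon4\Bigr)\frac{n}{2d}
\label{eq:S}
\end{equation}
\emph{such that $S$ and all even vertices of $\Pi$, when occupied, can be pruned completely while the outer layers stay in place.}

\subsection{Filling the patch with perfect codes}

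Let $X$ be the set of even vertices of $\Pi$ whose outer neighbor is occupied, so $|X|\leq2\alpha n$. Call an odd vertex of $\Pi$ \emph{heavy} if it has more than $k$ neighbors in $X$.

At most $|X|$ odd vertices have a neighbor in $X$ in the other layer of $\Pi$. For any other heavy vertex, its outer neighbor is even and has more than $k$ occupied neighbors within the outer layer. In one outer layer, at most $\alpha n$ such even vertices are empty. The number $y$ of occupied ones satisfies $(k+1)y\leq k(y+\alpha n)$ by (\ref{eq:sparse}). So at most $2(k+2)\alpha n$ vertices are heavy.

We use the standard linear construction of total perfect codes (see, e.g., Ref.~\cite{AD}). Take a uniformly random bijection $\lambda$ from the $2d$ unit vectors to the odd residues modulo $4d$, subject to $\lambda(-v)=-\lambda(v)$. Extend it additively to $\mathbb Z^d$. For a uniformly random odd residue $c$, the \emph{code} $\{x:\lambda(x)=c\}$ consists of odd vertices. It contains each of them with probability $1/(2d)$, and every even vertex has exactly one neighbor in it.

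Take $k$ independent codes $S_1,\dots,S_k$, and let $S'$ be the set of non-heavy vertices of $\Pi$ in their union. Then
\begin{equation}
\mathbb E|S'|\geq\frac{k}{2d}\Bigl(1-\frac{k}{2d}\Bigr)\bigl(1-2(k+2)\alpha\bigr)n .
\label{eq:Sprime}
\end{equation}
The graph induced on $X\cup S'$ has maximum degree at most $k$. Obtain $S$ by deleting one vertex of $S'$ from each of its $k$-regular components.

The patch can now be pruned. The even vertices outside $X$ have at most $k$ occupied neighbors, and go first. Every nonempty subset of $X\cup S$ has a vertex with at most $k-1$ neighbors in that subset, because no $k$-regular component is left. Such a vertex has at most one more occupied neighbor, in an outer layer, so it can be pruned too.

\subsection{Regular components are rare}

It remains to bound the number of deletions. In a $k$-regular component, each vertex of $X$ is joined to its neighbor in every code. Let $T=10^4$. Fix an odd vertex $s_0$ of $\Pi$ and condition on $s_0\in S_1$. We claim that
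\begin{equation}
\Pr(s_0\text{ lies in a $k$-regular component with at most $T$ vertices of }S_1)\leq\frac{2T(k+24T)}{d}.
\label{eq:small}
\end{equation}
Under the conditioning, $S_1=\{\lambda_1(x-s_0)=0\}$ and $S_2=\{\lambda_2(x-s_0)=c'\}$. Here $\lambda_1$, $\lambda_2$ and the even residue $c'$ are independent and uniform.

Explore a path $s_0,o_1,s_1,o_2,s_2,\dots$ as follows. The vertex $o_{j+1}$ is the first neighbor of $s_j$ in $X$, in a fixed order, other than $o_j$. The vertex $s_{j+1}$ is the neighbor of $o_{j+1}$ in $S_2$ if $j$ is even, and in $S_1$ if $j$ is odd. Stop if $s_j$ is heavy, lies outside $\Pi$, or has no such neighbor. If $s_0$ lies in a $k$-regular component, then, since $k\geq2$, the path stays in that component and never stops.

Let $J_j$ be the set of axes used by the path up to $o_j$. Call step $j$ \emph{fresh} if the axis of $s_j-o_j$ is not in $J_j$. If steps $1,\dots,2T$ are fresh, then $s_0,s_2,\dots,s_{2T}$ are $T+1$ distinct vertices of $S_1$. So it suffices to bound the probability of a step that is not fresh. For step $1$ this is at most $1/d$, since $c'$ is uniform.

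For $j<2T$, condition on the path up to $o_j$, on $c'$, and on the values of $\lambda_1,\lambda_2$ on the axes in $J_j$. These data decide whether step $j$ is fresh; suppose that it is. The unrevealed values of $\lambda_1$ and $\lambda_2$ are still uniform and mutually independent. So $v=s_j-o_j$ is uniform over the unit vectors outside $J_j$. It is independent of the labeling $\lambda$ of the other code, which is the code containing $s_{j-1}$ and $s_{j+1}$.

Put $y=o_j-s_{j-1}$ and $v'=o_{j+1}-s_j$. If the path continues, $v'$ is determined by $v$, and $v'\neq-v$. If step $j+1$ is not fresh, then
\begin{equation}
\lambda(y)+\lambda(v)+\lambda(v')+\lambda(v'')\equiv0\pmod{4d}
\label{eq:close}
\end{equation}
for one of the at most $2(|J_j|+2)$ unit vectors $v''$ along the axes of $J_{j+1}$.

Regard (\ref{eq:close}) as an equation for $\lambda(v)$, given $v$ and the values of $\lambda$ on the other axes of $J_{j+1}$. The coefficient of $\lambda(v)$ is $0$, $1$, $2$ or $3$. If it is nonzero, there are at most three solutions among at least $2(d-|J_j|-1)$ equally likely values. If it is zero, then $v''=-v$ and $v'\neq v$, and (\ref{eq:close}) forces $v'=-y$. In that case $s_{j-1}+v=o_{j+1}\in X$. As $s_{j-1}$ is not heavy, at most $k$ choices of $v$ allow this.

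Since $|J_j|\leq4T-3$, step $j+1$ occurs and is not fresh with conditional probability at most
\[
\frac{k+6(|J_j|+2)}{2(d-|J_j|-1)}\leq\frac{k+24T}{d}.
\]
Summing over the steps proves (\ref{eq:small}).

Every $k$-regular component contains a vertex of $S_1$, so the expected number of such components is at most
\[
\frac{n}{2d}\Bigl[\frac1T+\frac{2T(k+24T)}{d}\Bigr].
\]
With (\ref{eq:Sprime}) this gives $2d\,\mathbb E|S|/n\geq k-\varepsilon/10-O(k^4/d)$, with an absolute implied constant. Some choice of the codes therefore satisfies (\ref{eq:S}), and Lemma 2 is proved.

\section{Rebuilding a configuration}
\label{sec:rebuild}

Let $A$ be admissible. We use three source configurations: $A^0=A$, the translate $A^1=A-e_1$, and the packing $A^*$. The translation exchanges the two phases.

A \emph{labeling} $\chi$ assigns one of the symbols $0,1,*$ to each cell. A \emph{seam} is a pair of nearest-neighboring cells with different labels. It is \emph{good} if each of its two cells is either labeled $*$, or is clean with $g$ equal to its label. Otherwise it is \emph{bad}. Let $N_s$ count all seams, let $N_b$ count the bad ones, and let $W$ be the set of cells labeled $*$.

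Let $M$ be the set of vertices within distance $1$ of a cell whose label differs from that of their own cell. Let $\Lambda_a$ be the set of vertices outside $M$ whose cell has label $a$. The three sets $\Lambda_0,\Lambda_1,\Lambda_*$ are at mutual distance at least $3$. From now on, $C$ and $c$ denote positive constants that depend only on $d$ and $K$.

\medskip
\noindent\textbf{Lemma 3.} \emph{For a suitable $r=r(d)$ and every labeling $\chi$, there is an admissible $A'$ that agrees with $A^0$ on $\Lambda_0$ and with $A^1$ on $\Lambda_1$, and satisfies}
\begin{equation}
\frac{2d-k}{r^{d-1}}\bigl(|A'|-|A|\bigr)\geq G(\chi)\equiv E(W)-\varepsilon N_s-CN_b-\frac{C|W|}{L}.
\label{eq:gain}
\end{equation}

To construct $A'$, attach a patch to each seam. It consists of the two vertex layers next to the common face, with the transverse coordinates inside the cells restricted to $\{2,\dots,r-3\}$. Thus $n=(r-4)^{d-1}$. The patches lie in $M$, their outer layers lie outside $M$, and their other neighbors lie in $M$ but in no patch.

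Let $M_0$ be $M$ minus the patches of the good seams. A vertex of $M$ in no patch has at least two coordinates in $\{0,1,r-2,r-1\}$ modulo $r$, and its cell is within distance $1$ of a cell of some seam. Hence
\begin{equation}
|M_0|\leq16d^2\,3^d\,r^{d-2}N_s+2r^{d-1}N_b .
\label{eq:M0}
\end{equation}

Put $A^a$ on $\Lambda_a$ for each of the three labels, and leave $M_0$ empty. Consider a good seam, and the side of it with label $a$. The outer layer and the adjacent patch layer can be tiled by facets of unit cubes. By Sec.~\ref{sec:local}, $A^a$ has $\sigma=1$ at no more than $\alpha n$ vertices of each of these layers. For $a=1$ the layers translated by $e_1$ are still tiled by facets of cubes $Q_x$ with $x$ in the clean cell. We may therefore fill the patch by Lemma 2. Call the result $A''$.

Finally, empty one hyperplane normal to each of the first $k$ axes, inside $\Lambda_*$ only. By averaging over their positions, this removes at most $kr^d|W|/L$ particles. The result $A'$ is admissible: the patches can be pruned first, and three mutually nonadjacent admissible sets remain.

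We now compare energies. Let $\mathcal B_a$ be the number of full edges of $A^a$ leaving $\Lambda_a$. The sets $\Lambda_0$ and $\Lambda_1+e_1$ are disjoint and nonadjacent. Their common complement contains $Q_x$ for every vertex $x$ in a cell of $W$. Applying (\ref{eq:Hlow}) to this complement gives
\[
H(A)\geq H_{\Lambda_0}(A^0)+H_{\Lambda_1}(A^1)+r^{d-1}E(W)-\mathcal B_0-\mathcal B_1 .
\]
By (\ref{eq:Hstar}),
\[
H(A'')\leq H_{\Lambda_0}(A^0)+H_{\Lambda_1}(A^1)+\mathcal B_*+k|A''\cap M|+\sum_{(x,y)\text{ meeting }M}(1-c''_x-c''_y).
\]

Edges that meet $M_0$ contribute $O(d)|M_0|$ to these two estimates. A full edge has an occupied odd end, so each filled patch contributes at most $4\alpha n$ to $\mathcal B_0+\mathcal B_1+\mathcal B_*$. In $A''$ such a patch contains $n+|S|$ particles and no empty edge, and at most $2\alpha n$ empty edges join it to its outer layers. It contains $(2d-1)|S|$ full edges, up to edges meeting $M_0$. By (\ref{eq:S}) its total cost is at most
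\[
kn-(2d-1-k)|S|+6\alpha n\leq\Bigl(\frac\varepsilon4+\frac{k(k+1)}{2d}+6\alpha\Bigr)n\leq\frac\varepsilon2r^{d-1}.
\]
Thus $H(A)-H(A'')\geq r^{d-1}\bigl(E(W)-\varepsilon N_s/2\bigr)-O(d)|M_0|$. Fix $r$ so large that the first term of (\ref{eq:M0}) costs at most $\varepsilon r^{d-1}N_s/2$. Equation (\ref{eq:H}) then gives (\ref{eq:gain}).

\section{Removing a domain wall}
\label{sec:wall}

In view of (\ref{eq:TVg}) and (\ref{eq:gain}), a unit of wall area inside $W$ gains at least $1/32$, while a good seam costs $\varepsilon$. We need a region $W$ that contains the wall, has comparable surface area, and has almost no bad seams. The comparison of areas must not lose any factor that grows with $d$.

\subsection{Contours}

We use two small parameters $\gamma$ and $\eta<3^{-d}/2$, and a large integer $\ell$. The constants $C,c$ do not depend on them. Group the cells into cubic \emph{blocks} of $\ell^d$ cells. Two blocks \emph{touch} if their distance on the lattice of blocks is $1$, and $b^+$ denotes the cube of $3^d$ blocks centered at $b$.

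The sign $\xi(b)$ is $1$ if the mean of $g$ over $b$ exceeds $\frac12$, and $0$ otherwise. The block $b$ is \emph{pure of type} $a\in\{0,1\}$ if the mean of $|g-a|$ over $b^+$ is at most $\eta$. In that case all blocks of $b^+$ have sign $a$. So touching blocks of different signs are both impure. Components of impure blocks are defined with respect to touching.

A \emph{contour} is a nonempty union $\Gamma$ of such components that admits a function $\chi_0$ from all blocks to $\{0,1\}$ with two properties. It equals $\xi$ on $\Gamma$, and it changes between nearest-neighboring blocks exactly when both lie in $\Gamma$ and have different signs.

Let $D_0$ be the set of cells in $\bigcup_{b\in\Gamma}b^+$, and let $D_j$ be the set of cells within distance $j$ of $D_0$. We view $\chi_0$ also as a function of cells.

\medskip
\noindent\textbf{Lemma 4.} \emph{One can fix $\eta$, $\ell$ and $\delta>0$, depending only on $d$ and $K$, so that for large $L$ every contour $\Gamma$ admits a labeling $\chi$ with $\chi=\chi_0$ outside $D_\ell$ and $G(\chi)\geq\delta|\Gamma|$.}
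\medskip

The proof occupies the rest of this section. Put $V=\ell^{d-1}|\Gamma|$. Labeling all of $D_\ell$ by $*$ creates at most $CV$ seams and gives $G\geq E(D_\ell)-CV$. If this is at least $V$ we are done. So we may assume that
\begin{equation}
E(D_\ell)\leq CV,\qquad \#\{\text{dirty cells in }D_\ell\}\leq CV .
\label{eq:few}
\end{equation}

\subsection{Isolating the wall}

A block $b$ outside $\Gamma$ that touches $\Gamma$ is pure, and $\chi_0=\xi(b)$ throughout $b^+$. These cubes $b^+$ cover $D_\ell\setminus D_0$. So $F(j)=\sum_{D_j\setminus D_0}|g-\chi_0|$ satisfies $F(\ell)\leq C\eta\ell V$.

Let $j$ be the smallest maximizer of $F(j)-2jF(\ell)/\ell$ on $\{0,\dots,\ell\}$. Then $j\leq\ell/2$, and
\begin{equation}
F(j+t)-F(j)\leq C\eta Vt\qquad(0\leq t\leq\ell/2).
\label{eq:shell}
\end{equation}
Set $D=D_{j+1}$. Define $\tilde g=g$ on $D$ and $\tilde g=\chi_0$ elsewhere. By (\ref{eq:shell}) with $t=1$, the variation of $\tilde g$ across the boundary of $D$ is at most $C\eta V$. Hence every set $W$ of cells satisfies
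\begin{equation}
\mathrm{TV}(\tilde g;W)\leq32E(W\cap D)+C\eta V .
\label{eq:TVtilde}
\end{equation}

We smooth the wall with a lattice version of the functional of Chan and Esedo\=glu~\cite{CE}. For $R\geq1$ and a function $v$ from cells to $[0,1]$, let
\[
\Phi_R(v)=\mathrm{TV}(v)+\frac1R\sum_z\bigl[v(1-\tilde g)+(1-v)\tilde g\bigr].
\]
For the indicator of a set $\Omega$ this is $\mathrm{Per}(\Omega)+\mathrm{Err}(\Omega)/R$. Here $\mathrm{Per}$ counts boundary edges and $\mathrm{Err}(\Omega)=\sum|1_\Omega-\tilde g|$. Since $\Phi_R(v)=\int_0^1\Phi_R(1_{\{v>t\}})\,dt$, the minimum $P_R$ of $\Phi_R$ is attained by a set. It is nonincreasing in $R$, and for $R\leq\eta\ell$,
\begin{equation}
c\,\eta^{1-1/d}V\leq P_R\leq CV .
\label{eq:range}
\end{equation}
The upper bound follows by taking $v=\tilde g$ and using (\ref{eq:few}) and (\ref{eq:TVtilde}).

For the lower bound we use the grid isoperimetric inequality of Bollob\'as and Leader~\cite{BL}: a subset of density $p\leq\frac12$ in a box of side $s$ has at least $p^{1-1/d}s^{d-1}$ boundary edges inside the box. For $b\in\Gamma$, the mean of $\tilde g$ over $b^+$ lies in $(\eta,1-\eta)$. If $\Omega$ has density in $[\eta/2,1-\eta/2]$ there, its perimeter in $b^+$ is at least $(\eta/2)^{1-1/d}(3\ell)^{d-1}$. Otherwise $b^+$ contributes at least $\eta(3\ell)^d/(2R)\geq\ell^{d-1}$ to $\mathrm{Err}/R$. Each cell lies in at most $3^d$ of the cubes $b^+$, which proves (\ref{eq:range}).

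Consider the scales $R_0,2R_0,\dots,2^{i_*}R_0$, where $R_0$ is a large constant to be chosen and $\ell\geq2^{i_*}R_0/\eta$. If $i_*$ is large in terms of $\gamma$ and $\eta$, then by (\ref{eq:range}) some $R$ among them has $P_{2R}\geq(1-\gamma)P_R$. Fix this $R$, write $P=P_R$, and let $\Omega$ be a minimizing set. From $\Phi_{2R}(1_\Omega)\geq(1-\gamma)P$ we get
\begin{equation}
\mathrm{Err}(\Omega)\leq2\gamma RP,\qquad(1-2\gamma)P\leq\mathrm{Per}(\Omega)\leq P .
\label{eq:flat}
\end{equation}

\subsection{A collar around the wall}

By minimality, $\mathrm{Per}(\Omega)\leq\mathrm{Per}(\Omega')+|\Omega\setminus\Omega'|/R$ for every $\Omega'\subseteq\Omega$. The same holds for any translate $\Omega^t$ of $\Omega$. Submodularity of the perimeter then gives, for any set $Y$ of cells,
\[
\mathrm{Per}(Y\cup\Omega^t)\leq\mathrm{Per}(Y)+\mathrm{Per}(\Omega^t)-\mathrm{Per}(Y\cap\Omega^t)\leq\mathrm{Per}(Y)+|\Omega^t\setminus Y|/R .
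\]
The set $\Omega_w$ of cells within distance $w$ of $\Omega$ is a union of translates. Adding them one at a time yields $\mathrm{Per}(\Omega_w)\leq P+|\Omega_w\setminus\Omega|/R$. Also $|\Omega_{w+1}\setminus\Omega_w|\leq3^d\,\mathrm{Per}(\Omega_w)$. By induction,
\[
\mathrm{Per}(\Omega_w)\leq2P,\qquad|\Omega_w\setminus\Omega|\leq RP\qquad\text{for }w\leq w_0=\lfloor R/(2\cdot3^d)\rfloor .
\]
The same bounds hold for the complement of $\Omega$.

For $1\leq w\leq w_0$, let $W_w$ be the set of cells within distance $w$ of both $\Omega$ and its complement. Let $\chi^w$ be $*$ on $W_w$ and $1_\Omega$ elsewhere. Then $|W_w|\leq2RP$, and $\chi^w$ has at most $4P$ seams. Each seam joins a cell of $W_w$ to a cell outside $W_w$ with the same value of $1_\Omega$. A given cell belongs to a seam for at most two values of $w$.

Put $\rho=\lceil R/\gamma\rceil$ and $D'=D_{j+1+\rho}$, taking $\ell$ so large that $\rho+1\leq\ell/2$. Define
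\[
y(z)=|1_\Omega-\tilde g|(z)+1_{\{z\in D'\}}\bigl(|g-\tilde g|(z)+1_{\{z\text{ dirty}\}}\bigr).
\]
By (\ref{eq:few}), (\ref{eq:shell}) and (\ref{eq:flat}), $\sum_zy(z)\leq CR\Theta$, where
\[
\Theta=\gamma P+\frac{\eta V}{\gamma}+\frac VR .
\]
So we can choose $w$ such that the sum of $y$ over the cells in seams of $\chi^w$ is at most $C\Theta$. This has two consequences.

First, a bad seam inside $D'$ has $y\geq1$ at its cell outside $W_w$. There are therefore at most $C\Theta$ such seams.

Second, the collar contains the energy of the wall. Let $v=\tilde g$ on $W_w$ and $v=1_\Omega$ elsewhere. The variation of $v$ across the seams is at most $C\Theta$. The second term of $\Phi_R(v)$ exceeds that of $\Phi_R(1_\Omega)$ by at most $R^{-1}\sum2\tilde g(1-\tilde g)\leq CV/R$. From $\Phi_R(1_\Omega)\leq\Phi_R(v)$, (\ref{eq:TVtilde}) and (\ref{eq:flat}) we conclude that
\begin{equation}
P\leq32E(W_w\cap D)+C\Theta .
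\label{eq:inside}
\end{equation}

It remains to confine the labeling. Outside $D$ we have $\tilde g=\chi_0$, so $\chi^w\neq\chi_0$ at no more than $|W_w|+\mathrm{Err}(\Omega)\leq4RP$ cells there. For some $t\in\{j+2,\dots,j+1+\rho\}$, the shell $D_t\setminus D_{t-1}$ contains at most $4\gamma P$ of them. Let $\chi=\chi^w$ on $D_t$ and $\chi=\chi_0$ elsewhere. This adds at most $8d\gamma P$ seams, which we count as bad. Since $R/L\leq\gamma$, Eq.~(\ref{eq:inside}) gives
\[
G(\chi)\geq\frac P{32}-4\varepsilon P-C\Theta .
\]

By (\ref{eq:range}),
\[
\frac{\Theta}{P}\leq\gamma+\frac{C\eta^{1/d}}{\gamma}+\frac{C\eta^{1/d-1}}{R_0}.
\]
Choose $\gamma$ small, then $\eta$ small, then $R_0$ large, so that $C\Theta\leq P/200$. Then choose $i_*$, and finally $\ell$, as required above. We obtain $G(\chi)\geq P/50\geq c\,\eta^{1-1/d}V$, and Lemma 4 is proved.

\section{Spontaneous symmetry-breaking}
\label{sec:order}

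All parameters are now fixed. Put $L_0=(2d-k)r\ell$. The constants $C',c'$ below depend only on $d$ and $K$.

\subsection{The Peierls estimate}

Fix a set $\Gamma$ of blocks. If it is a contour of $A$, Lemmas 3 and 4 produce an admissible $A'$ with $|A'|\geq|A|+c'|\Gamma|$. Outside the blocks within distance $3$ of $\Gamma$, the state $c_x$ equals $c'_x$ where $\chi_0=0$ and $c'_{x-e_1}$ where $\chi_0=1$. The function $\chi_0$ is determined by its values on $\Gamma$. So at most $e^{C'|\Gamma|}$ configurations $A$ lead to the same $A'$, and
\begin{equation}
\mu_\beta(\Gamma\text{ is a contour})\leq e^{-(c'\beta-C')|\Gamma|}.
\label{eq:peierls}
\end{equation}

Let $n_b=L/(r\ell)$. Call a component of impure blocks \emph{small} if it fits in a cube of side at most $n_b/3$ on the lattice of blocks, and \emph{large} otherwise.

An elementary square of blocks has an even number of sign changes along its edges, and all blocks involved in them belong to one component. Hence the sign changes inside a small component $\Gamma$ are the boundary of a set $I(\Gamma)$ contained in its bounding box. Two touching blocks are joined by a nearest-neighbor path inside a cube of side $2$, and any sign change on this path belongs to their own component. Thus $\xi+1_{I(\Gamma)}$ is constant modulo $2$ on $\Gamma$, and $\Gamma$ is a contour.

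For the same reason, $1_{I(\Gamma)}$ is constant on every other component. It vanishes on the large ones, which do not fit in the box. So the function
\[
\xi+\sum_{\Gamma\text{ small}}1_{I(\Gamma)}\pmod 2
\]
shows that the union of the large components, if nonempty, is a contour. If there is no large component, this function is a constant $a$. Every block outside the bounding boxes of the small components is then pure of type $a$.

At most $e^{C'n}$ connected sets of $n$ blocks contain a given block. For large $\beta$, summing (\ref{eq:peierls}) over all collections of large components shows that one exists with probability at most
\[
\exp\Bigl[n_b^d\sum_{n\geq n_b/3}e^{-(c'\beta-2C')n}\Bigr]-1 ,
\]
which tends to $0$ as $L\to\infty$. A given block lies in the bounding box of a small component with probability at most
\[
\zeta(\beta)=\sum_{n\geq1}(2n+1)^de^{-(c'\beta-2C')n},
\]
which tends to $0$ as $\beta\to\infty$.

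\subsection{The order parameter}

By Markov's inequality, with probability at least $1-4d\zeta(\beta)/k^2-o(1)$, all but a fraction $k^2/(4d)$ of the blocks are pure of one type $a$. On this event $|\bar\tau-a|\leq k^2/(4d)+\eta$.

Next, $\bar u=\bar\sigma$ and $|u-\tau|\leq\min(u,1-u)$. By (\ref{eq:cube}) and (\ref{eq:Hlow}),
\[
|\bar\sigma-\bar\tau|\leq\frac{7H(A)}{2N}+\frac{14k^2}{d}.
\]
Section~\ref{sec:energy} provides an admissible configuration with $H\leq2dkN/L$. Comparing with it through (\ref{eq:H}), for large $L$ we find
\[
\mu_\beta\Bigl(H\geq\frac{k^2N}{14d}\Bigr)\leq2^N\exp\Bigl[-\frac{\beta N}{2d}\Bigl(\frac{k^2}{14d}-\frac{2dk}{L}\Bigr)\Bigr],
\]
which tends to $0$ when $\beta$ is large.

Since $\eta\leq k^2/(2d)$, these estimates give $|\bar\sigma-a|\leq15k^2/d$ with probability at least $1-4d\zeta(\beta)/k^2-o(1)$. As $m=1-2\bar\sigma$, this proves (\ref{eq:main}).

By symmetry, for large $\beta$ and $L$ each of the events $\pm m\geq1-30K^2/d$ has probability at least $1/3$. The ratio $Z(\beta,h)/Z(\beta,0)$ is the $\mu_\beta$-average of $e^{hNm/2}$, and (\ref{eq:kink}) follows. The theorem is proved.

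\section{Conclusion and outlook}

We have shown that the local kinetic rule of the FA model, with no interaction energy, produces a thermodynamic phase transition on finite-dimensional hypercubic lattices for every $K\geq3$. Equivalently, random $K$-core attack sets of sufficiently low density lie almost entirely on one sublattice. This answers the question of Ref.~\cite{Zhou24} on the existence of such transitions, and extends the symmetry-breaking observed in Ref.~\cite{Zhou26} to the thresholds left open there, in high dimension.

The order that we obtain is crystalline, and the theorem says nothing about a spin glass phase. It also does not determine the critical point or the order of the transition. The constant $C_0$ is very large, so the cubic lattice is not covered, and the range $K\leq d<C_0K^4$ remains open.

The case $K=2$ remains open as well. There the regular components in Sec.~\ref{sec:patch} are single edges, and our junction is no longer cheap. A proof of the transition seen in Ref.~\cite{Zhou26} will probably need more information about the densest tree packings themselves.

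\begin{thebibliography}{99}
\bibitem{FA} G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. \textbf{53}, 1244 (1984).
\bibitem{PR} G. Perrupato and T. Rizzo, Phys. Rev. E \textbf{110}, 044312 (2024).
\bibitem{Zhou24} H.-J. Zhou, \emph{$K$-core attack, equilibrium $K$-core, and kinetically constrained spin system}, Chin. Phys. B \textbf{33}, 066402 (2024); arXiv:2404.16237.
\bibitem{GS} A. Guggiola and G. Semerjian, J. Stat. Phys. \textbf{158}, 300 (2015).
\bibitem{QZZ} S.-M. Qin, Y. Zeng, and H.-J. Zhou, Phys. Rev. E \textbf{94}, 022146 (2016).
\bibitem{Dobrushin} R. L. Dobrushin, Funct. Anal. Appl. \textbf{2}, 302 (1968).
\bibitem{HP} D. Hadas and R. Peled, \emph{On the critical fugacity of the hard-core model on regular bipartite graphs}, arXiv:2603.27144.
\bibitem{Liu} R. Liu, J. Zhou, Y. Chen, J. Chen, and H.-J. Zhou, Phys. Rev. E \textbf{114}, 024112 (2026); arXiv:2607.06205.
\bibitem{vanEnter} A. C. D. van Enter, J. Stat. Phys. \textbf{48}, 943 (1987).
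\bibitem{Schonmann} R. H. Schonmann, J. Stat. Phys. \textbf{58}, 1239 (1990).
\bibitem{HL} H. Huang and C. Lee, \emph{Deterministic bootstrap percolation in high dimensional grids}, arXiv:1308.6791.
\bibitem{Trees} \emph{Maximum-density tree-packing configurations in hypercubic lattices}, arXiv:2612.33817.
\bibitem{Zhou26} H.-J. Zhou, \emph{Spontaneous symmetry-breaking in equilibrium tree-packing configurations of a kinetically constrained cubic-lattice system}, arXiv:2608.17308.
\bibitem{JL} I. Jauslin and J. L. Lebowitz, Commun. Math. Phys. \textbf{364}, 655 (2018).
\bibitem{PS} R. Peled and Y. Spinka, \emph{Long-range order in discrete spin systems}, arXiv:2010.03177.
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\bibitem{CN} N. Chiba and T. Nishizeki, SIAM J. Comput. \textbf{14}, 210 (1985).
\bibitem{AD} C. Araujo and I. Dejter, Discuss. Math. Graph Theory \textbf{34}, 57 (2014).
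\bibitem{CE} T. F. Chan and S. Esedo\=glu, SIAM J. Appl. Math. \textbf{65}, 1817 (2005).
\bibitem{BL} B. Bollob\'as and I. Leader, Combinatorica \textbf{11}, 299 (1991).
\end{thebibliography}

\end{document}
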